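# A short proof that Gobet's torus knot monoids are Garside

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gobet introduced a monoid $M(n,m)$ and proved that it is a Garside monoid whose group of fractions is the $(n,m)$-torus knot group. We give a short proof of this theorem. The monoid is presented by a single rule: $\omega_a\omega_b=\omega_{a+b}$ whenever $m\mid a$ or $n\mid b$. Modulo a central element, the words that this rule cannot shorten are the normal forms of the free product $\mathbb Z/n*\mathbb Z/m$. This gives both cancellation laws at once. It also reduces the existence of least common multiples to intersecting two sets of integers.

## 1. Introduction

### The theorem

In a monoid $M$, write $u\preceq v$ if $v\in uM$. We then call $u$ a *left-divisor* of $v$, and $v$ a *right-multiple* of $u$. Left-gcds and right-lcms are greatest lower bounds and least upper bounds for $\preceq$. Right-gcds and left-lcms are the same notions in the opposite monoid $M^{\mathrm{op}}$.

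As in [7], a pair $(M,\Delta)$ with $\Delta\in M$ is a *Garside monoid* if:

- **(G1)** $M$ is left- and right-cancellative.
- **(G2)** There is a map $\lambda:M\to\mathbb Z_{\ge0}$ with $\lambda(uv)\ge\lambda(u)+\lambda(v)$, and with $\lambda(u)\neq0$ for $u\ne1$.
- **(G3)** Any two elements have a left-lcm, a right-lcm, a left-gcd and a right-gcd.
- **(G4)** The left- and right-divisors of $\Delta$ coincide and generate $M$.
- **(G5)** $\Delta$ has finitely many divisors.

Its *Garside group* is its group of fractions, that is, the group containing $M$ in which every element has the form $uv^{-1}$ with $u,v\in M$.

Let $2\le n<m$ be coprime, and write $m=qn+r$ with $0<r<n$. Gobet's monoid $M(n,m)$ has generators $\omega_1,\dots,\omega_n$ and relations

$$
\begin{aligned}
\omega_r\,\omega_n^q\,\omega_{i-r}&=\omega_i\,\omega_n^{q} &&(r<i\le n),\\
\omega_r\,\omega_n^q\,\omega_{n+i-r}&=\omega_i\,\omega_n^{q+1} &&(1\le i<r).
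\end{aligned}
\tag{1}
$$

**Theorem** (Gobet [7, Theorem 6.4]). *The pair $(M(n,m),\omega_n^m)$ is a Garside monoid. Its Garside group is isomorphic to the torus knot group $G(n,m)=\langle x,y\mid x^n=y^m\rangle$.*

### Earlier work

Dehornoy and Paris [3] showed that torus knot groups are Garside groups, and Picantin [11] gave further Garside structures on them. Those results concern other monoids. The monoid $M(2,3)=\langle a,b\mid aba=b^2\rangle$ appears in Dehornoy's paper [2].

Gobet treated the cases $m=n+1$ and $n=2$ in [6], and the general case in [7]. For $m=n+1$, Gobet and Rognerud [8] gave a second proof that the divisors of $\Delta$ form a lattice. Their proof uses Schröder trees and takes cancellativity from [6].

To my knowledge, the proof in [7] is the only earlier proof for all $(n,m)$. It enlarges (1) to two different complemented presentations, one for each side, and applies Dehornoy's cube criterion [4, Proposition II.4.16] to each. This requires a calculus of "defects". For right-cancellativity it also requires four inductive lemmas and an appendix of case distinctions.

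### What is new

The theorem is Gobet's, and the contribution here is the proof. It has three new ingredients.

1. **A presentation by one rule** (Lemma 1). It shows that passing to the opposite monoid just exchanges $n$ and $m$, so only one side needs to be treated.
2. **A normal form** (Lemma 2). It embeds the monoid directly in $G(n,m)$, which proves both cancellation laws and identifies the group.
3. **A divisibility test on the first letter of the normal form** (Lemma 3). With it, the lcm of two generators is found by intersecting two sets of integers (Lemma 4).

We use no result of [6, 7, 8], no word reversing or cube condition, and no theorem of Garside theory. The only result we quote is the normal form theorem for free products [9, Chapter IV, Theorem 1.2], in the following case.

> **(FP)** Every element of $\mathbb Z/n*\mathbb Z/m=\langle x,y\mid x^n=y^m=1\rangle$ is uniquely a product, possibly empty, in which factors $x^i$ with $0<i<n$ alternate with factors $y^j$ with $0<j<m$.

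Some ideas are borrowed. The grading $\lambda$, the central element $\Delta$ and the map $\varphi$ below are those of [7]. The study of $G(n,m)$ through its quotient $\mathbb Z/n*\mathbb Z/m$ goes back to Schreier [12]. Lemma 5 is a standard local-to-global induction, in the spirit of Newman [10], Garside [5] and Björner–Edelman–Ziegler [1]. Everything we need about these is proved below.

## 2. A presentation by one rule

Define $\omega_a\in M(n,m)$ for $a>n$ by the recursion $\omega_{a+n}=\omega_a\omega_n$ $(a\ge1)$.

**Lemma 1.** *The monoid $M(n,m)$ is presented by the generators $\omega_a$ $(a\ge1)$ and the relations*

$$
\omega_a\,\omega_b=\omega_{a+b}\qquad\text{whenever } m\mid a\ \text{ or }\ n\mid b. \tag{2}
$$

*Proof.* We have $\omega_r\omega_n^q=\omega_m$. Put $b=i-r$ in the first line of (1), and $b=n+i-r$ in the second. Then (1) says exactly that

$$\omega_m\omega_b=\omega_{m+b}\qquad(1\le b<n).$$

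This identity also holds for $b=n$, by the recursion. Multiplying on the right by powers of $\omega_n$ gives it for all $b\ge1$.

So the monoid is presented by the two families $\omega_m\omega_b=\omega_{m+b}$ and $\omega_a\omega_n=\omega_{a+n}$, for $a,b\ge1$. Both are instances of (2). Conversely, they give $\omega_{im}=\omega_m^i$ and $\omega_{jn}=\omega_n^j$ for $i,j\ge1$, and then all of (2) by iteration. ∎

From now on, $M=M(n,m)$ denotes the monoid presented by (2), for any coprime $n,m\ge2$. **We no longer assume $n<m$.** Reading (2) backwards gives

$$
M(n,m)^{\mathrm{op}}\cong M(m,n). \tag{3}
$$

The elements $\omega_1,\dots,\omega_n$ generate $M$, since $\omega_{a+n}=\omega_a\omega_n$. The rule $\lambda(\omega_a)=a$ defines a homomorphism $\lambda:M\to(\mathbb Z_{\ge0},+)$, which we call the *degree*. Only $1$ has degree $0$, and there are finitely many elements of each degree.

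Put $\Delta=\omega_{mn}=\omega_n^m$. Since $mn$ is divisible by both $m$ and $n$, relation (2) gives

$$
\Delta\,\omega_a=\omega_{a+mn}=\omega_a\,\Delta. \tag{4}
$$

Thus $\Delta$ is central.

## 3. The normal form

Let $G=G(n,m)$. Every integer can be written as $im+jn$ with $i,j\in\mathbb Z$, and the pair $(i,j)$ is unique up to adding multiples of $(n,-m)$. Since $x^{i+n}y^{j-m}=x^iy^j$ in $G$, the formula

$$\varphi(\omega_{im+jn})=x^iy^j$$

is unambiguous. It respects (2), because $x^k\cdot x^iy^j=x^{k+i}y^j$ and $x^iy^j\cdot y^k=x^iy^{j+k}$. So it defines a homomorphism $\varphi:M\to G$, with

$$\varphi(\omega_m)=x,\qquad \varphi(\omega_n)=y,\qquad \varphi(\Delta)=x^n=y^m.$$

Consider words in the letters $\omega_a$ $(a\ge1)$. A *merge* replaces two adjacent letters $\omega_a\omega_b$, where $m\mid a$ or $n\mid b$, by the letter $\omega_{a+b}$. A word, possibly empty, is *reduced* if it admits no merge and all its indices are less than $mn$.

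**Lemma 2.**

*(a) Every $g\in M\setminus\Delta M$ is represented by a unique reduced word. This word is obtained from any word for $g$ by a sequence of merges.*

*(b) The homomorphism $\varphi$ is injective.*

*Proof.* (a) Start from any word for $g$ and merge for as long as possible. The process stops, because merges shorten words. By (4), a letter of index at least $mn$ would put $g$ in $\Delta M$. So the final word is reduced.

For uniqueness, we show that a reduced word is determined by its image under $\varphi$ in the quotient $\mathbb Z/n*\mathbb Z/m$ of $G$. The letter $\omega_a$ maps to $x^iy^j$, where

$$0\le i<n,\qquad 0\le j<m,\qquad a\equiv im+jn \pmod{mn}.$$

This is a bijection between the indices $0<a<mn$ and the pairs $(i,j)\neq(0,0)$. Moreover, $i=0$ exactly when $n\mid a$, and $j=0$ exactly when $m\mid a$. A reduced word $\omega_{a_1}\cdots\omega_{a_k}$ therefore maps to a product

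$$(x^{i_1}y^{j_1})(x^{i_2}y^{j_2})\cdots(x^{i_k}y^{j_k})$$

in which no bracket is trivial and only the exponents $i_1$ and $j_k$ can be zero. After zero powers are deleted, this is the unique expression given by (FP). We recover the brackets by cutting wherever a power of $y$ is followed by a power of $x$. The brackets then determine $a_1,\dots,a_k$.

(b) By induction on the degree, every element of $M$ has the form $\Delta^eu$ with $e\ge0$ and $u\notin\Delta M$. Suppose that $\varphi(\Delta^eu)=\varphi(\Delta^fv)$ with $u,v\notin\Delta M$. Then the reduced words of $u$ and $v$ have the same image in $\mathbb Z/n*\mathbb Z/m$, so $u=v$ by the argument above. Hence $x^{ne}=x^{nf}$ in $G$. Applying the homomorphism $G\to\mathbb Z$ given by $x\mapsto m$, $y\mapsto n$, we get $e=f$. ∎

In particular, $M$ is cancellative.

## 4. Divisibility

For $a\ge1$, let $a^+$ be the first multiple of $m$ in the progression $a,\,a+n,\,a+2n,\dots$. Since $n$ and $m$ are coprime, it exists and is at most $a+(m-1)n$. Put

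$$U(a)=\{a,\ a+n,\ a+2n,\ \dots,\ a^+\}\ \cup\ \{h\in\mathbb Z: h>a^+\}.$$

So $U(a)$ advances in steps of $n$ until it meets a multiple of $m$, and in steps of $1$ from then on.

By (2), we have $\omega_{a+jn}=\omega_a\omega_n^j$ for $j\ge0$, and $\omega_h=\omega_{a^+}\,\omega_{h-a^+}$ for $h>a^+$. Hence

$$
h\in U(a)\quad\Longrightarrow\quad\omega_a\preceq\omega_h. \tag{5}
$$

If $a\le n$, then $a^+\le mn$. Hence

$$
mn\in U(a)\quad\text{and}\quad\omega_a\preceq\Delta\qquad(1\le a\le n). \tag{6}
$$

**Lemma 3.** *Let $g\in M\setminus\Delta M$, and suppose that its reduced word begins with $\omega_h$. Then $\omega_a\preceq g$ if and only if $h\in U(a)$.*

*Proof.* If $h\in U(a)$, then $\omega_a\preceq\omega_h\preceq g$ by (5).

Conversely, suppose $\omega_a\preceq g$. Then $g$ has a word with first index $a\in U(a)$. By Lemma 2(a), it suffices to check that a merge keeps the first index in $U(a)$. A merge that changes the first index $p\in U(a)$ replaces it by $p+b$, where $n\mid b$ or $m\mid p$.

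- If $n\mid b$, then $p+b\in U(a)$, because $U(a)$ is closed under adding $n$.
- If $m\mid p$, then $p\ge a^+$ by the definition of $a^+$, so again $p+b\in U(a)$. ∎

**Lemma 4.** *Let $a,b\in\{1,\dots,n\}$. Then $\omega_a$ and $\omega_b$ have a right-lcm, namely $\omega_c$ with $c=\min\big(U(a)\cap U(b)\big)$.*

*Proof.* We may assume that $a\ne b$ and $a^+\le b^+$. Below $a^+$, the sets $U(a)$ and $U(b)$ lie in different residue classes modulo $n$. From $a^+$ on, $U(a)$ contains every integer. Therefore

$$U(a)\cap U(b)=\{h\in U(b):h\ge a^+\}=U(c),$$

where $c$ is the first term of $b,\,b+n,\dots,b^+$ that is at least $a^+$. The second equality holds because $c^+=b^+$.

By (5), $\omega_c$ is a common right-multiple of $\omega_a$ and $\omega_b$. Let $g$ be any common right-multiple. If $g\in\Delta M$, put $h=mn$. Otherwise let $h$ be the first index of the reduced word of $g$. In both cases $\omega_h\preceq g$. By (6) in the first case and by Lemma 3 in the second, $h\in U(a)\cap U(b)=U(c)$. So (5) gives $\omega_c\preceq\omega_h\preceq g$. ∎

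**Lemma 5.** *Every nonempty subset $X\subseteq M$ has a left-gcd.*

*Proof.* We use induction on the least degree of an element of $X$. Let $S$ be the set of those generators $\omega_1,\dots,\omega_n$ that left-divide every element of $X$. Every common left-divisor of $X$ other than $1$ lies in $sM$ for some $s\in S$. So if $S$ is empty, the left-gcd is $1$.

Otherwise, for each $s\in S$ write $X=sX_s$. By induction $X_s$ has a left-gcd, and we put $d_s=s\cdot\gcd(X_s)$. By cancellativity, $d_s$ is the greatest of the common left-divisors of $X$ that lie in $sM$.

Fix $t\in S$, and let $s\in S$ be arbitrary. The right-lcm of $s$ and $t$ exists by Lemma 4. It is a common left-divisor of $X$ lying in $sM$, so it left-divides $d_s$. Hence $d_s\in tM$, and therefore $d_s\preceq d_t$. It follows that every common left-divisor of $X$ left-divides $d_t$. So $d_t$ is the left-gcd of $X$. ∎

## 5. Proof of the theorem

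By Lemma 2(b), we may identify $M$ with a submonoid of $G$. This submonoid contains $x$ and $y$, and $\Delta=x^n=y^m$ is central in $G$.

**(G1) and (G2).** A submonoid of a group is cancellative, and the degree $\lambda$ satisfies (G2).

**(G3).** Left-gcds exist by Lemma 5.

Next, if $uu'=\Delta^k$ and $vv'=\Delta^l$, then $(uv)(v'u')=\Delta^{k+l}$. Together with (6), this shows that every element of $M$ left-divides a power of $\Delta$. So for all $u,v\in M$ the set $uM\cap vM$ is nonempty, and by Lemma 5 it has a left-gcd $d$. Both $u$ and $v$ are common left-divisors of this set, so both left-divide $d$. Thus $d$ is the right-lcm of $u$ and $v$.

These arguments apply equally to $M(m,n)$. By (3), $M$ therefore also has right-gcds and left-lcms.

**(G4) and (G5).** If $uv=\Delta$, then $vu=u^{-1}\Delta u=\Delta$. So the left- and right-divisors of $\Delta$ coincide. By (6) they include the generators $\omega_1,\dots,\omega_n$. They have degree at most $mn$, so there are finitely many of them.

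**The group.** We have $x^{-1}=x^{n-1}\Delta^{-1}$ and $y^{-1}=y^{m-1}\Delta^{-1}$. Since $\Delta$ is central, every element of $G$ has the form $u\Delta^{-k}$ with $u\in M$ and $k\ge0$. Hence $G=G(n,m)$ is the group of fractions of $M$. ∎

## 6. An example

For $(n,m)=(3,5)$ we have

$$
\begin{aligned}
U(1)&=\{1,4,7,10,11,12,\dots\},\\
U(2)&=\{2,5,6,7,\dots\},\\
U(3)&=\{3,6,9,12,15,16,17,\dots\}.
\end{aligned}
$$

By Lemma 4, the right-lcm of $\omega_1$ and $\omega_3$ is $\omega_{12}=\omega_3^4$. Since $12\in U(2)$, this is the right-lcm of all three generators.

For left-lcms we exchange the roles of $3$ and $5$. The three sets become

$$\{1,6,7,8,\dots\},\qquad\{2,7,12,13,14,\dots\},\qquad\{3,4,5,\dots\}.$$

So the left-lcm of the three generators is $\omega_7=\omega_1\omega_3^2$. Both values agree with [7, Example 5.11], where $\rho_1,\rho_2,\rho_3$ denote $\omega_2,\omega_1,\omega_3$.
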